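\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{The fractional decoding radius of linear and nonlinear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tamo, Ye, and Barg showed that a decoder which downloads an $\alpha$ proportion of a corrupted codeword of an $(n,k)$ code corrects at most $\lfloor(n-k/\alpha)/2\rfloor$ errors, and they constructed particular codes that attain this bound. We study the same problem for a code that is given in advance. For every linear code over $\F_{q^l}$, with $q\ge2^n$ and $\alpha l$ an integer, the number of errors that can be corrected from an $\alpha$ proportion of each symbol is exactly $\min_r\lfloor(d_r-r/\alpha)/2\rfloor$, where the $d_r$ are the generalized Hamming weights. In this setting, algebraic geometry codes of genus $g$ attain the bound for all $\alpha\le1-g/k$, with no loss due to the genus. For interleaved codes of small genus we attain it in polynomial time. Every linear MDS code, scalar or array and over any field, attains the bound once its alphabet is large, except in one case in which no code over that alphabet does. For nonlinear MDS codes this is false. For all but finitely many $\alpha$, the smallest radius of an MDS code over a large alphabet is $\max\{\lfloor(\alpha n-k)/2\rfloor,\lfloor(n-(2k-1)/\alpha)/2\rfloor\}$.
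\end{abstract}

\section{Introduction}
When the coordinates of a codeword are stored on different nodes, error correction has a cost in network traffic. {\sc Tamo}, {\sc Ye}, and {\sc Barg} \cite{TYB} asked how many errors can be corrected when this traffic is limited, and they answered the question for the best code of given length and size. Later work has dealt with particular families. {\sc Santos} \cite{Santos} connected the problem for Reed--Solomon (RS) codes with collaborative decoding, {\sc Matthews} et al.\ \cite{MMS} treated codes from Hermitian curves, and {\sc Camps-Moreno} et al.\ \cite{CMS} treated algebraic geometry (AG) codes over extension fields. In this paper the code is arbitrary, and only the download is ours to design.

An $(n,k)$ code over an alphabet $\Sigma$ of size $Q$ is a set $\cC\subseteq\Sigma^n$ of size $Q^k$, where $k\ge1$. It is maximum distance separable (MDS) if any $k$ coordinates determine the codeword. It is a \emph{linear} $(n,k,l)$ code over $\F_q$ if $\Sigma=\F_q^l$ and $\cC$ is an $\F_q$-subspace; this covers both scalar and array codes. The \emph{$l$-fold interleaving} of $\cC_0\subseteq\F_q^n$ consists of the $l\times n$ arrays whose rows lie in $\cC_0$, each column being one coordinate.

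\begin{definition}[$\alpha$-decoding radius \cite{TYB}]
A \emph{scheme} is a tuple of surjective maps $f_i:\Sigma\to Y_i$, $i\in[n]$. We write $\alpha_i=\log_Q|Y_i|$. The scheme \emph{corrects $t$ errors} if every $x\in\cC$ can be recovered from $(f_1(y_1),\dots,f_n(y_n))$ whenever $y$ differs from $x$ in at most $t$ coordinates. The \emph{$\alpha$-decoding radius} $r_\alpha(\cC)$ is the largest $t$ for which there is such a scheme with $\sum_i\alpha_i\le\alpha n$.
\end{definition}

\begin{remark}
In \cite{TYB} each $Y_i$ is a vector space over $\F_q$. We allow arbitrary sets in order to include scalar codes over prime fields and nonlinear codes. The schemes of Theorems~\ref{thm:ghw} and \ref{thm:mds}(a) and of Sections~\ref{sec:explicit} and \ref{sec:alg} are $\F_q$-linear, so these results hold under either convention.
\end{remark}

Reading whole coordinates of an MDS code corrects $\lfloor(\alpha n-k)/2\rfloor$ errors. The main theorem of \cite{TYB} is that
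\begin{equation}\label{eq:ub}
r_\alpha(\cC)\le\lfloor(n-k/\alpha)/2\rfloor,\qquad k/n\le\alpha\le1,
\end{equation}
and that equality holds for folded RS codes and for suitable RS codes with evaluation points in a subfield. Thus the least proportion from which $t$ errors can be corrected is $k/(n-2t)$. The random coding argument in \cite[Sec.~III]{TYB} shows that a linear MDS code over $\F_{q^l}$ approaches this proportion as $l\to\infty$, but does not show that it reaches it. For AG codes of genus $g$ and degree above $2g-2$, the radius guaranteed in \cite{CMS} is at most $(n-k/\alpha-g+1)/2$.

We first replace \eqref{eq:ub} by an exact formula. If $\cC$ is any linear code over $\F_{q^l}$, with $q\ge2^n$ and $\alpha l$ an integer, then the number of errors that can be corrected from an $\alpha$ proportion of each coordinate is
\begin{equation}\label{eq:ghw}
\min_{1\le r\le k}\big\lfloor(d_r-r/\alpha)/2\big\rfloor ,
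\end{equation}
where $d_1<\dots<d_k$ are the generalized Hamming weights of $\cC$ (Theorem~\ref{thm:ghw}). The bound \eqref{eq:ub} comes from the term $r=k$. It follows that AG codes attain \eqref{eq:ub} whenever $\alpha\le1-g/k$, so the MDS property is not necessary for optimality.

We then decide whether the MDS property is sufficient. For linear codes with large alphabets it is, over every field and for every real $\alpha$, apart from an integrality obstruction that applies to all codes (Theorem~\ref{thm:mds}). This covers RS codes with arbitrary evaluation points, binary MDS array codes, and linear minimum storage regenerating codes. For nonlinear codes it is not. For fixed $n>k\ge2$, all but finitely many $\alpha$, and all large $Q$, we prove that
\begin{equation}\label{eq:worst}
\min_{\cC\text{ MDS}}r_\alpha(\cC)=\max\Big\{\Big\lfloor\frac{\alpha n-k}2\Big\rfloor,\ \Big\lfloor\frac{n-(2k-1)/\alpha}2\Big\rfloor\Big\}
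\end{equation}
(Theorem~\ref{thm:nonlinear}). At every rate above $3-2\sqrt2\approx0.172$ there are therefore MDS codes for which nothing beats reading whole coordinates.

For interleaved codes, which are the setting of \cite{CMS} and of the RS construction in \cite{TYB}, we also give explicit schemes and polynomial-time decoders. In particular, interleaved AG codes of small genus can be decoded up to \eqref{eq:ub} in polynomial time (Theorem~\ref{thm:exactalg}), although with a larger interleaving depth than in \cite{CMS}. We do not obtain a polynomial-time decoder for a non-interleaved RS code with arbitrary evaluation points. For such a code our decoder tries all $\binom nt$ sets of error locations.

Section~\ref{sec:ub} collects the upper bounds. We prove \eqref{eq:ghw} in Section~\ref{sec:ghw} and treat linear MDS codes in Section~\ref{sec:mds}. Sections~\ref{sec:explicit} and \ref{sec:alg} contain the explicit schemes and the algorithms, and Section~\ref{sec:nonlinear} proves \eqref{eq:worst}.

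\section{Upper bounds for a given code}\label{sec:ub}
No scheme corrects $n/2$ or more errors, so throughout the paper $0\le t<n/2$. We put
$$K=n-2t,$$
and $I$ always denotes a $K$-subset of $[n]$. Write $f_I(x)=(f_i(x_i))_{i\in I}$. For a linear code, let $\cC(S)$ be the subcode of words that vanish on $S\subseteq[n]$. Parts (i) and (ii) of the next lemma restate the proof of \eqref{eq:ub} from \cite{TYB}.

\begin{lemma}\label{lem:ub}
(i) A scheme corrects $t$ errors if and only if $f_I$ is injective on $\cC$ for every $I$.

(ii) Such a scheme satisfies $\sum_i\alpha_i\ge nk/K$. If $t\ge1$, equality forces $\alpha_i=k/K$ for all $i$.

(iii) If $\cC$ is linear, such a scheme, linear or not, satisfies
\begin{equation}\label{eq:cut}
\sum_{i\in I\setminus S}\alpha_i\ge\log_Q|\cC(S)|\qquad\text{for all $I$ and all }S\subseteq I.
\end{equation}
\end{lemma}
\begin{proof}
The possible downloads from a codeword form the Hamming ball of radius $t$ about its image in $\prod_iY_i$. These balls are disjoint exactly when the images of distinct codewords agree in fewer than $K$ coordinates. This gives (i).

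Injectivity implies $\sum_{i\in I}\alpha_i\ge k$, and averaging over $I$ gives the bound in (ii). At equality all these sums equal $k$. If $K<n$, comparing two sets that differ in one element shows that all the $\alpha_i$ are equal.

Finally, $f_S$ is constant on $\cC(S)$, so $f_{I\setminus S}$ is injective on $\cC(S)$. This gives (iii).
\end{proof}

\section{The $\alpha$-decoding radius of a linear code}\label{sec:ghw}
Over a large field the conditions \eqref{eq:cut} are also sufficient. The proof follows the polynomial argument used to multicast linearly correlated sources \cite{Ho}. It relies on the theorem of {\sc Rado} in its defect form \cite{Rado,Perfect}: if subspaces $V_1,\dots,V_N$ of a finite vector space $V$ satisfy
$$\dim\sum_{j\in J}V_j+N-|J|\ge\dim V\qquad\text{for all }J\subseteq[N],$$
then there are vectors $v_j\in V_j$ that span $V$.

\begin{lemma}\label{lem:rado}
Let $q\ge2^n$. For each $I$ let $\cD_I$ be a subspace of $(\F_q^l)^n$, and let $m_1,\dots,m_n\ge0$ be integers with
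$$\dim\cD_I(S)\le\sum_{i\in I\setminus S}m_i\qquad\text{for all $I$ and all }S\subseteq I.$$
Then there are matrices $A_i\in\F_q^{m_i\times l}$ such that $A_I:x\mapsto(A_ix_i)_{i\in I}$ is injective on $\cD_I$ for every $I$. Uniformly random matrices fail with probability at most $2^nnl/q$.
\end{lemma}
\begin{proof}
Fix $I$. Let $V$ be the dual space of $\cD_I$, and let $V_i$ consist of the functionals $x\mapsto a\cdot x_i$ with $a\in\F_q^l$. Then $\dim\sum_{i\in S}V_i=\dim V-\dim\cD_I(S)$. Take $m_i$ copies of $V_i$ for each $i\in I$. A subfamily that uses exactly the indices in $S$ omits at least $\sum_{i\in I\setminus S}m_i$ members, so Rado's condition holds. Hence some choice of the matrices makes $A_I$ injective on $\cD_I$.

Consequently, some minor of order $\dim\cD_I$ of this map is a nonzero polynomial in the entries of the $A_i$. Each variable occurs in only one row, so the minor has degree at most $1$ in each variable. Its total degree is at most $nl$. The product of these minors over all $I$ has degree at most $\binom nK<q$ in each variable, so it is nonzero at some point over $\F_q$. The last assertion is the Schwartz--Zippel bound.
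\end{proof}

With $\cD_I=\cC$, Lemmas~\ref{lem:ub} and \ref{lem:rado} describe all achievable vectors $(\alpha_i)$ whose entries are multiples of $1/l$. For equal entries the description has a closed form. The generalized Hamming weights of an $[n,k]$ linear code, introduced by {\sc Wei} \cite{Wei}, are
$$d_r=n-\max\{|S|:\dim\cC(S)\ge r\},\qquad1\le r\le k.$$
Equivalently, $d_r$ is the least support size of an $r$-dimensional subcode. They increase strictly with $r$.

\begin{theorem}\label{thm:ghw}
Let $\cC$ be an $[n,k]$ linear code over $\F_{q^l}$, where $q\ge2^n$, and let $\alpha l\in\{1,\dots,l\}$. A scheme with all $\alpha_i\le\alpha$ that corrects $t$ errors exists if and only if
\begin{equation}\label{eq:cond}
2t\le d_r-r/\alpha\qquad\text{for }1\le r\le k.
\end{equation}
If $\cC$ is invariant under a transitive group of coordinate permutations, the same is true for schemes with $\sum_i\alpha_i\le\alpha n$.
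\end{theorem}
\begin{proof}
Dimensions are taken over $\F_{q^l}$. By \eqref{eq:cut} and Lemma~\ref{lem:rado} with $m_i=\alpha l$, the required scheme exists if and only if
\begin{equation}\label{eq:cond2}
\dim\cC(S)\le\alpha(K-|S|)\qquad\text{whenever }|S|\le K.
\end{equation}
Assume \eqref{eq:cond}. If $r=\dim\cC(S)\ge1$, then $K-|S|\ge d_r-2t\ge r/\alpha$, so \eqref{eq:cond2} holds. Conversely, assume \eqref{eq:cond2} and choose $S$ with $|S|=n-d_r$ and $\dim\cC(S)\ge r$. Since $\cC(I)=0$ for every $I$, we have $|S|<K$. Hence $r\le\alpha(d_r-2t)$.

The system \eqref{eq:cut} is linear in the $\alpha_i$ and invariant under the permutations that preserve $\cC$. Averaging a solution with $\sum_i\alpha_i\le\alpha n$ over a transitive group gives a solution with equal entries, each at most $\alpha$. This implies \eqref{eq:cond2}.
\end{proof}

The $l$-fold interleaving of a linear code $\cC_0$ over $\F_q$ can be identified with the $\F_{q^l}$-span of $\cC_0$, which has the same numbers $\dim\cC_0(S)$ and $d_r$. If $\alpha$ has denominator $s$, the theorem therefore applies to the $ns$-fold interleaving of any linear code, including a binary one.

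We say that an $[n,k]$ code has \emph{genus at most $g$} if its distance is at least $n-k+1-g$ and its dual distance is at least $k+1-g$. This holds for an AG code on a curve of genus $g$ whose divisor satisfies $2g-2<\deg G<n$ \cite{Sti}. For any code of genus at most $g$ we have $d_r\ge d_1+r-1\ge n-k-g+r$, and any $k-g$ columns of a generator matrix are independent. Therefore
\begin{equation}\label{eq:genus}
\dim\cC(S)\le\max\{k+g-|S|,0\}\ \text{ for all }S,\qquad\dim\cC(S)=k-|S|\ \text{ if }|S|\le k-g.
\end{equation}

\begin{corollary}\label{cor:ag}
In the setting of Theorem~\ref{thm:ghw}, if $\cC$ has genus at most $g$ and $k/n\le\alpha\le1-g/k$, then $r_\alpha(\cC)=\lfloor(n-k/\alpha)/2\rfloor$.
\end{corollary}
\begin{proof}
If $r>g$, every set $S$ of size $k-r+1$ has $\dim\cC(S)=r-1$, so $n-d_r\le k-r$. If $r\le g$, then
$$n-d_r\le k-r+g\le(k-r)\frac k{k-g}.$$
In both cases $n-d_r\le(k-r)/\alpha$, that is, $d_r-r/\alpha\ge n-k/\alpha$. Now apply Theorem~\ref{thm:ghw} and \eqref{eq:ub}.
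\end{proof}

\section{Linear MDS codes are optimal for fractional decoding}\label{sec:mds}
For MDS codes we can remove both the large base field and the condition that $\alpha l$ be an integer.

\begin{theorem}\label{thm:mds}
Let $\cC$ be a linear $(n,k,l)$ MDS code over $\F_q$, let $Q=q^l$, and let $k/n\le\alpha\le1$.

(a) There is a constant $Q_0(n)$ with the following property. If $\alpha l$ is an integer, and either $q\ge2^n$ or $Q\ge Q_0(n)$, then
\begin{equation}\label{eq:opt}
r_\alpha(\cC)=\lfloor(n-k/\alpha)/2\rfloor ,
\end{equation}
and this radius is attained by $\F_q$-linear maps.

(b) For every real $\alpha$, \eqref{eq:opt} holds whenever $Q$ is large enough in terms of $n$ and $\alpha$, unless $n-k/\alpha$ is a positive even integer and $Q^\alpha$ is not an integer. In that case $r_\alpha(\cC)$ is smaller by one, and no $(n,k)$ code over an alphabet of size $Q$ does better.
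\end{theorem}

The proof uses two propositions. The first combines the union bound of \cite[Sec.~III]{TYB} with a multiply-and-round hash, which makes it valid over prime fields as well.

\begin{proposition}\label{prop:bits}
Let $K\ge k$. Every linear $(n,k,l)$ MDS code has a scheme that corrects $t$ errors with $|Y_i|\le M:=\lceil20(n/K)Q^{k/K}\rceil$ for all $i$.
\end{proposition}
\begin{proof}
If $M\ge Q$, download everything. Otherwise regard $\Sigma$ as a vector space over the prime field $\F_p$. Let $p^a\le M<p^{a+1}$ and $M'=\lfloor M/p^a\rfloor$, so that $M/2<p^aM'\le M$. Split $\F_p$ into at most $M'$ intervals of length at most $\lceil p/M'\rceil$. Each node chooses $a+1$ linear functionals on $\Sigma$, independently and uniformly. It sends the values of the first $a$ and the interval that contains the value of the last.

If two symbols with difference $z\ne0$ have the same image, then the first $a$ functionals vanish at $z$, and the last takes its value in a fixed set of at most $2\lceil p/M'\rceil-1\le3p/M'$ residues. This event depends only on $z$ and has probability at most $6/M$. A nonzero codeword has $j<k$ zeros in $I$, and at most $\binom KjQ^{k-j}$ codewords have exactly $j$. The probability that some $f_I$ is not injective is therefore at most
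$$\binom nK\sum_{j<k}\binom KjQ^{k-j}\Big(\frac6M\Big)^{K-j}\le\binom nKQ^k\Big(\frac6M+\frac1Q\Big)^K\le Q^k\Big(\frac{7en}{KM}\Big)^K<1.$$
\end{proof}

At the minimum download a union bound is of no use when $q$ is small, because each $A_I$ is then singular with constant probability. We show that these events are asymptotically independent. The proof uses the method of moments, in the form familiar from the study of cokernels of random matrices; see, e.g., \cite{Wood}.

\begin{proposition}\label{prop:moments}
Fix $q$, integers $k<K\le n$, and an integer $c\ge0$. Take any sequence of linear $(n,k,l)$ MDS codes over $\F_q$ with $l\to\infty$ and $m=(kl+c)/K$ an integer. Let $A_1,\dots,A_n\in\F_q^{m\times l}$ be independent and uniform. Then
$$\Pr(A_I\text{ is injective on $\cC$ for every }I)\longrightarrow\prod_{j>c}(1-q^{-j})^{\binom nK}>0.$$
\end{proposition}
\begin{proof}
Let $\kappa_I$ be the dimension of the kernel of $A_I$ on $\cC$. The number of linearly independent ordered $r$-tuples in this kernel is $X_r(\kappa_I)$, where $X_r(\kappa)=\prod_{j=0}^{r-1}(q^\kappa-q^j)$. We first prove that, for fixed integers $r_I\ge0$ with sum $R$,
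\begin{equation}\label{eq:mom}
\E\prod_IX_{r_I}(\kappa_I)\longrightarrow q^{-cR}.
\end{equation}

Form a list $I_1,\dots,I_R$ in which each $I$ occurs $r_I$ times. Call $(x^1,\dots,x^R)\in\cC^R$ \emph{admissible} if, for each $I$, the words $x^u$ with $I_u=I$ are linearly independent. Let $j_u$ be the number of $i\in I_u$ for which
$$x_i^u\in\operatorname{span}\{x_i^v:v<u,\ i\in I_v\}.$$
The probability that $A_{I_u}x^u=0$ for all $u$ is $\prod_uq^{-m(K-j_u)}$. The left side of \eqref{eq:mom} is the sum of these weights over all admissible tuples.

Given $x^1,\dots,x^{u-1}$, the MDS property leaves at most $2^Kq^{Rj}Q^{\max\{k-j,0\}}$ choices of $x^u$ with $j_u=j$. The sum of the factor $q^{-m(K-j)}$ over these choices is thus
$$O(q^{-j(l-m)})\ \text{ if }j\le k,\qquad O(q^{-m(K-j)})\ \text{ if }j\ge k.$$
Both $m$ and $l-m$ tend to infinity. So this sum is $O(1)$ for every $j$ and $o(1)$ for $0<j<K$, and the tuples with some $0<j_u<K$ contribute $o(1)$.

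Each coordinate of a uniform codeword is uniform, so $(1-O(1/Q))Q^{kR}$ tuples have all $j_u=0$. They are admissible and have weight $q^{-mKR}$. They contribute $q^{-cR}+o(1)$.

In each remaining tuple there is a $u$ with $j_1=\dots=j_{u-1}=0$ and $j_u=K$. Each prefix $(x^1,\dots,x^{u-1})$ then has weight at most $Q^{-k(u-1)}$, and its continuations contribute a factor $O(1)$. It suffices to show that only an $O(1/Q)$ fraction of all prefixes can occur.

Put $I=I_u$. Since $j_u=K$, there are scalars $\lambda_{v,i}\in\F_q$, equal to zero when $i\notin I_v$, such that
\begin{equation}\label{eq:lambda}
x_i^u=\sum_{v<u}\lambda_{v,i}x_i^v\qquad(i\in I).
\end{equation}
There are $O(1)$ choices of these scalars. Suppose that, for each $v$, $\lambda_{v,i}$ does not depend on $i\in I$. Then it is zero whenever $I_v\ne I$. As the coordinates in $I$ determine a codeword, $x^u$ is a combination of the earlier $x^v$ with $I_v=I$, contrary to admissibility.

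Hence $\lambda_{v,a}\ne\lambda_{v,b}$ for some $v<u$ and $a,b\in I$. When the other words of the prefix are fixed, \eqref{eq:lambda} confines $x^v$ to one coset of
$$\cC'=\{x\in\cC:(\lambda_{v,i}x_i)_{i\in I}\in\cC|_I\}.$$
Since $K>k$, we can choose $S\subseteq I\setminus\{a,b\}$ with $|S|=k-1$. If $x\in\cC'\cap\cC(S)$, then $((\lambda_{v,i}-\lambda_{v,a})x_i)_{i\in I}$ is a word of $\cC|_I$ that vanishes on $S\cup\{a\}$, so it is zero. Thus $x_b=0$, and $x=0$ because $x$ has $k$ zeros. Since $|\cC(S)|=Q$, the index of $\cC'$ in $\cC$ is at least $Q$. This gives the required fraction and proves \eqref{eq:mom}.

To pass from moments to probabilities, put $T_r(\kappa)=X_r(\kappa)/\prod_{j=1}^r(q^j-1)=q^{\binom r2}\binom\kappa r_q$. The $q$-binomial theorem gives $\sum_r(-1)^rT_r(\kappa)=\mathbf 1[\kappa=0]$. We claim that, for $h\ge1$,
\begin{equation}\label{eq:bonf}
\Big|\mathbf 1[\kappa=0]-\sum_{r<h}(-1)^rT_r(\kappa)\Big|\le T_h(\kappa).
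\end{equation}
The ratio $T_{r+1}/T_r=(q^\kappa-q^r)/(q^{r+1}-1)$ decreases for $r\le\kappa$, and $T_r=0$ for $r>\kappa$. If $T_{h+1}\le T_h$, the omitted terms are nonincreasing, which gives \eqref{eq:bonf}. Otherwise $\kappa>0$ and $T_0\le\dots\le T_h$, so the partial sum itself has absolute value at most $T_h$.

Let $N=\binom nK$ and $\tau_r=q^{-cr}/\prod_{j=1}^r(q^j-1)$. Multiply the expansions \eqref{eq:bonf} over all $I$, take expectations, and use \eqref{eq:mom}. This gives
$$\limsup_{l\to\infty}\Big|\Pr(\text{all }\kappa_I=0)-\Big(\sum_{r<h}(-1)^r\tau_r\Big)^N\Big|\le\Big(\sum_{r\le h}\tau_r\Big)^N-\Big(\sum_{r<h}\tau_r\Big)^N.$$
The series $\sum_r\tau_r$ converges, so the right side tends to zero as $h\to\infty$. Euler's identity $\sum_r(-1)^r\tau_r=\prod_{j>c}(1-q^{-j})$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mds}]
Let $t=\lfloor(n-k/\alpha)/2\rfloor$, so that $K\ge k/\alpha$. By \eqref{eq:ub}, to prove \eqref{eq:opt} it suffices to correct $t$ errors.

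(a) If $K=k$, then $\alpha=1$ and we download everything. Otherwise put $m=\lceil kl/K\rceil\le\alpha l$. For $|S|\le K$ we have
$$\dim_{\F_q}\cC(S)=l\max\{k-|S|,0\}\le m(K-|S|),$$
so Lemma~\ref{lem:rado} settles the case $q\ge2^n$. For $q<2^n$ there are finitely many possibilities for $q,k,K$, and $c=Km-kl\in[0,K)$. If there were counterexamples with arbitrarily large $l$, a subsequence would share these four values, contradicting Proposition~\ref{prop:moments}. So there are none with $l\ge l_0(n)$, and we take $Q_0(n)=2^{nl_0(n)}$.

(b) If $t=0$, read $k$ coordinates. If $K>k/\alpha$, Proposition~\ref{prop:bits} gives $|Y_i|\le Q^\alpha$ for large $Q$. It remains to consider $t\ge1$ and $K=k/\alpha$. If $Q^\alpha=Q^{k/K}$ is an integer, it is a power of the characteristic, and (a) applies over the prime field. If it is not an integer, then no code corrects $t$ errors, because Lemma~\ref{lem:ub}(ii) would force $|Y_i|=Q^\alpha$. Proposition~\ref{prop:bits} still corrects $t-1$ errors for large $Q$.
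\end{proof}

\begin{remark}
The proof does not give an explicit $Q_0(n)$, but some lower bound on $Q$ is necessary. If $t\ge1$ and $K=k/\alpha\ge2$, an optimal scheme maps $\cC$ onto an $(n,K)$ MDS code over an alphabet of size $Q^\alpha$. The classical bound on the length of such a code gives $Q^\alpha\ge2t+1$. For every $Q$, Proposition~\ref{prop:bits} exceeds the minimum download by at most $\log_2(n/K)+5$ bits per node.
\end{remark}

\section{Explicit schemes for interleaved codes}\label{sec:explicit}
The two schemes in this section do not depend on the code being interleaved. The first attains \eqref{eq:ghw} at the cost of fewer than $k$ extra field symbols per node, however large $l$ is. It uses the subspace designs and the folded Wronskian argument of {\sc Guruswami} and {\sc Kopparty} \cite{GK}.

Let $q>nl$, let $\omega$ be a primitive element of $\F_q$, and suppose that $m:=\lceil\alpha l\rceil+k-1\le l$. Read a column as a polynomial $P\in\F_q[z]$ of degree less than $l$, and put
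\begin{equation}\label{eq:frs}
f_i(P)=\big(P(\omega^{(i-1)m+j})\big)_{0\le j<m}.
\end{equation}

\begin{proposition}
For every $[n,k]$ linear code $\cC_0$ over $\F_q$ and every $t$ satisfying \eqref{eq:cond}, the maps \eqref{eq:frs} correct $t$ errors in the $l$-fold interleaving of $\cC_0$.
\end{proposition}
\begin{proof}
Take a codeword array of rank $r$, where $1\le r\le k$. Its rows span an $r$-dimensional subcode of $\cC_0$, so it has at least $d_r$ nonzero columns. Choose a basis $P_1,\dots,P_r$ of its column space with distinct degrees $e_1,\dots,e_r$, and let
$$W(z)=\det\big(P_a(\omega^bz)\big)_{1\le a\le r,\ 0\le b<r}.$$
The coefficient of $z^{e_1+\dots+e_r}$ is a nonzero multiple of the Vandermonde determinant $\det(\omega^{be_a})$. Thus $W\ne0$, and $\deg W<rl$.

If column $i$ is nonzero and $f_i$ maps it to zero, then the rows of the matrix defining $W$ are dependent at each point $z=\omega^{(i-1)m+j}$ with $0\le j\le m-r$. These are at least $\alpha l$ roots of $W$, and different $i$ give different roots. Hence fewer than $r/\alpha$ nonzero columns are mapped to zero. The image of the array has weight greater than $d_r-r/\alpha\ge2t$.
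\end{proof}

The second scheme has no overhead and does not need linearity, but its depth is large. It uses nested layers, in the spirit of staircase codes \cite{BE}.

\begin{proposition}\label{prop:layers}
Let $\cC_0\subseteq\F_q^n$ be any $(n,k)$ MDS code, where $q\ge(n-1)!$, and let $K\ge k$. The $n!$-fold interleaving of $\cC_0$ has an explicit scheme that corrects $t$ errors with $\alpha_i=k/K$ for all $i$.
\end{proposition}
\begin{proof}
Index the rows by the orderings of $[n]$. For $i\in I$, let $N_j$ count the orderings in which $i$ is in position $j$ and is preceded by fewer than $k$ elements of $I$. By symmetry $N_j$ depends on neither $i$ nor $I$, and $\sum_jN_j=n!\,k/K$. For each $j$, node $i$ collects its entries in the $(n-1)!$ rows where it is in position $j$. It sends the product of an $N_j\times(n-1)!$ Vandermonde matrix with this vector.

To invert $f_I$, suppose that in every row we know the entries of the nodes of $I$ in positions before $j$. Fix $i\in I$ and consider the rows where $i$ is in position $j$. All but $N_j$ of them have at least $k$ known entries and are therefore known entirely. The $N_j$ symbols sent by node $i$ determine its remaining entries in these rows. Induction on $j$ recovers all the columns in $I$, and hence the codeword.
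\end{proof}

The condition on $q$ in either proposition can always be met by a preliminary interleaving.

\section{Fractional decoding in polynomial time}\label{sec:alg}
We now reduce fractional decoding of an interleaved code to ordinary decoding of its rows. As in the construction of {\sc Alon}, {\sc Edmonds}, and {\sc Luby} \cite{AEL}, each row is read on a pseudorandom set of nodes.

\begin{definition}
Sets $S_1,\dots,S_L\subseteq[n]$ form a \emph{$(\beta,\delta,b)$-sampler} if every node lies in exactly $\beta L$ of them and, for every $x\in[-1,1]^n$, all but at most $b$ indices $u$ satisfy
$$\Big|\sum_{i\in S_u}x_i-\beta\sum_{i=1}^nx_i\Big|\le\delta n.$$
We call these indices \emph{good for $x$}.
\end{definition}

Let $X$ be a codeword of the $L$-fold interleaving of $\cC_0$. Node $i$ sends its entries in the rows $u$ with $i\in S_u$. It also sends the syndrome of its column with respect to a linear code of length $L$ that corrects $b'$ errors.

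\begin{lemma}\label{lem:finish}
Suppose that at most $t$ nodes are corrupted and that $\cC_0$ has a decoder for $t$ errors. From any array $X'$ that differs from $X$ in at most $b'$ rows, we can recover $X$ by $n$ syndrome decodings and $L$ row decodings.
\end{lemma}
\begin{proof}
At an uncorrupted node $i$ we know the syndrome of $X_i-X_i'$, a vector of weight at most $b'$, so syndrome decoding returns $X_i$. Apply this at every node, with an arbitrary output if it fails. The resulting array is wrong in at most $t$ columns, and we decode each of its rows.
\end{proof}

\begin{theorem}\label{thm:blackbox}
For every $\epsilon>0$ there is an $l$ such that the following holds for all $n\ge l^2$. Let $\cC_0\subseteq\F_q^n$ be any code of distance $d$, let $\alpha\le1$, and suppose that
$$\alpha(n-2t)\ge n-d+1+\epsilon n.$$
Then the $l$-fold interleaving of $\cC_0$ has an explicit scheme with all $\alpha_i\le\alpha$ that corrects $t$ errors. Decoding takes $2l$ calls to a bounded-distance errors-and-erasures decoder for $\cC_0$ and $O_\epsilon(n)$ further field operations.
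\end{theorem}
\begin{proof}
Put $\delta=\epsilon/2$ and $b=b'=\lfloor\delta^{-2}\rfloor$. Let $l=L=p$ be a prime so large that $\rho:=2b\lceil\log_2p\rceil\le\delta p-1$. A subfield subcode of an RS code gives syndromes of length at most $\rho$. Choose $W\subseteq\F_p$ of size $\beta p=\lfloor\alpha p\rfloor-\rho$, so that $\beta\ge\alpha-\delta>0$.

Label the nodes by pairs $(\lambda_i,\mu_i)\in\F_p^*\times\F_p$, using each pair at most $\lceil n/(p(p-1))\rceil\le4n/p^2$ times. For $u\in\F_p$ let $S_u=\{i:\lambda_iu+\mu_i\in W\}$. Each node lies in $\beta p$ of these sets, so it sends at most $\alpha p$ symbols.

Let $M_{iu}=\mathbf 1[i\in S_u]-\beta$. For uniform $(\lambda,\mu)\in\F_p^2$, the events $\lambda u+\mu\in W$ are pairwise independent. Hence, for every real vector $z$,
$$\|Mz\|^2\le\frac{4n}{p^2}\,p^2\beta(1-\beta)\|z\|^2\le n\|z\|^2.$$
It follows that $\|M^{\mathsf T}x\|^2\le n^2$ for $x\in[-1,1]^n$, so the sets form a $(\beta,\delta,b)$-sampler.

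Let $T$ be the set of corrupted nodes, and let $x$ be $-1$ on $T$ and $1$ elsewhere. If $u$ is good for $x$, then
$$|S_u|-2|S_u\cap T|\ge\beta(n-2t)-\delta n\ge n-d+1,$$
so row $u$ is decoded correctly from $S_u$. Since $2t<d$, Lemma~\ref{lem:finish} completes the decoding.
\end{proof}

With polynomial depth we can remove both the loss $\epsilon n$ and the loss due to the genus. Call an algorithm a \emph{Johnson decoder} for a code of genus at most $g$ if, given a word on any nonempty $S\subseteq[n]$, it lists in polynomial time all codewords that agree with it in at least $\sqrt{|S|(k+g)}$ positions. The {\sc Guruswami}--{\sc Sudan} algorithm is such a decoder for one-point AG codes, given a precomputed description of polynomial size \cite{GS99,GS01}. By selecting the closest word on the list, a Johnson decoder also corrects $e$ errors on $S$ whenever
\begin{equation}\label{eq:unique}
|S|-2e\ge k+g.
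\end{equation}

\begin{theorem}\label{thm:exactalg}
Fix $\epsilon>0$, put $\delta=\epsilon^5/160$, and let $n$ be large. Let $\cC_0$ be an $[n,k]$ code over $\F_q$ of genus at most $g\le\delta n$ with a Johnson decoder, and suppose that
$$\min\{k,\ t,\ n-2t-k\}\ge\epsilon n.$$
There are $l=O(n^5)$ and $\alpha=k/(n-2t)+O_\epsilon(n^{-2})$ such that the $l$-fold interleaving of $\cC_0$ can be decoded from $t$ errors in polynomial time from an $\alpha$ proportion of each coordinate. For this $\alpha$ we have $t=\lfloor(n-k/\alpha)/2\rfloor$. The scheme can be sampled in polynomial time, with exponentially small probability of failure.
\end{theorem}
\begin{proof}
\emph{The scheme.} Put $a=k/K$, so that $\epsilon\le a<1$. Choose a prime $p\in[n,2n]$ and a set $W\subseteq\F_p$ of size $\beta p$ such that
$$\gamma:=a-\beta\in[\epsilon^4/20,\ \epsilon^4/10].$$
For each of the $L=p^4$ polynomials $u\in\F_p[z]$ of degree at most $3$, let $S_u=\{i\in[n]:u(i)\in W\}$. For uniform $u$ the events $i\in S_u$ are $4$-wise independent. So for $x\in[-1,1]^n$, the fourth moment of $\sum_ix_i(\mathbf 1[i\in S_u]-\beta)$ is at most $n/4+3n^2/16\le n^2$. The sets therefore form a $(\beta,\delta,b)$-sampler with $b=\lfloor L/(\delta^4n^2)\rfloor$.

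Take $l=2nL$ and group the rows into $L$ blocks of $2n$ rows. We view each block as one row over $E=\F_{q^{2n}}$. Node $i$ sends three things, all over $E$:
\begin{itemize}
\item its entries in the blocks $u$ with $i\in S_u$;
\item an RS syndrome of length $4b$, which corrects $b'=2b$ errors;
\item $m=\lceil\gamma L+2b/\epsilon\rceil$ random linear combinations of its entries.
\end{itemize}
The proportion sent is $\alpha=(\beta L+4b+m)/L$, so $a\le\alpha\le a+O_\epsilon(n^{-2})$. Hence $K-2<k/\alpha\le K$ for large $n$, which gives $t=\lfloor(n-k/\alpha)/2\rfloor$.

\emph{The scheme corrects $t$ errors.} Let $\cD_I$ consist of the codewords whose block $u$ vanishes on $S_u\cap I$ for every $u$. By Lemma~\ref{lem:rado} over $E$, it suffices to show that $\dim_E\cD_I(S)\le mN$ for $S\subseteq I$, where $N=K-|S|$. The random combinations then fail with probability at most $2^{-n}nL$.

If $|S|\ge k+g$, the dimension is zero. Otherwise $N\ge K-k-g\ge\epsilon n/2$. Put $Z_u=S\cup(S_u\cap I)$, so that
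$$\dim_E\cD_I(S)=\sum_u\dim\cC_0(Z_u).$$
The mean of $|Z_u|$ is $\bar z=|S|+\beta N$, and all but $b$ of these sizes are within $\delta n$ of $\bar z$.

If $\bar z\le k-g-\delta n$, then \eqref{eq:genus} gives $\dim\cC_0(Z_u)=k-|Z_u|$ for all but $b$ indices. The sum is then at most $L(k-\bar z)+nb$, and
$$k-\bar z=\gamma N-(1-a)|S|\le\gamma N.$$
If $\bar z>k-g-\delta n$, then \eqref{eq:genus} gives $\dim\cC_0(Z_u)\le2g+2\delta n\le4\delta n\le\gamma N$ for all but $b$ indices. In both cases the sum is at most $\gamma LN+nb\le mN$.

\emph{The decoder.} As in \cite{GGR}, errors found in one row are treated as erasures in the others. Run the Johnson decoder on each of the $l$ rows over $\F_q$, using the set $S_u$ of its block. For every codeword on every list, record the set $A\subseteq S_u$ where it disagrees with the received row. Record also $A=\emptyset$. For each recorded $A$, decode all the rows from their sets $S_u\setminus A$ and apply Lemma~\ref{lem:finish}; its hypothesis on row decoding holds because $n-2t\ge k+g$. Output a resulting codeword if its download differs from the received one at no more than $t$ nodes. Only the stored codeword can pass this test, so it remains to show that some $A$ produces it.

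Let $T$ be the set of corrupted nodes, and put $\theta=\gamma+\delta\le\epsilon^4/9$. Call a block \emph{typical} if it is good for the indicator vectors of both $[n]$ and $[n]\setminus T$. At most $2b$ blocks are not typical. For a typical block,
$$an-\theta n\le|S_u|\le an,\qquad|S_u\setminus T|\ge a(n-t)-\theta n>0.$$
Since $a^2(n-t)^2-ank=a^2t^2\ge\epsilon^4n^2$, we obtain
$$|S_u\setminus T|^2-|S_u|(k+g)\ge(\epsilon^4-2\theta-\delta)n^2>0.$$
Thus the true error set of every row in a typical block is recorded.

Suppose that one of these error sets $A\subseteq T$ has size at least $\epsilon^2n/2$. Let $x$ be $1$ off $T$, $0$ on $A$, and $-1$ on $T\setminus A$. Every block that is good for $x$ satisfies
$$|S_u\setminus A|-2|(S_u\cap T)\setminus A|\ge\beta(K+|A|)-\delta n\ge k+a|A|-\theta n\ge k+g.$$
By \eqref{eq:unique}, this $A$ decodes all but $b$ blocks correctly.

Otherwise every row in a typical block has $e<\epsilon^2n/2$ errors on $S_u$, and
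$$|S_u|-2e\ge k+2at-\theta n-\epsilon^2n\ge k+g.$$
Then $A=\emptyset$ decodes all but $2b$ blocks correctly. In either case Lemma~\ref{lem:finish} returns the stored codeword.
\end{proof}

The theorem applies, for example, to Hermitian codes, for which $g=O(n^{2/3})$.

\section{Nonlinear MDS codes}\label{sec:nonlinear}
The arguments of Section~\ref{sec:mds} use the fact that a linear code has only $Q^k$ differences of codewords. A general code has about $Q^{2k}$ unrelated pairs to separate. The next theorem determines the cost of this.

\begin{theorem}\label{thm:nonlinear}
Fix $n>k\ge2$ and $0<\epsilon<1$. For $0\le t\le(n-k)/2$ put
$$\Phi(t)=\min\Big\{k+2t,\ \frac{(2k-1)n}{n-2t}\Big\}.$$
The following statements hold for every sufficiently large $Q$.

(a) For every $t$, every $(n,k)$ MDS code over an alphabet of size $Q$ has a scheme that corrects $t$ errors with $\sum_i\alpha_i\le\Phi(t)+\epsilon$.

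(b) There is an $(n,k)$ MDS code over an alphabet of size $Q$ such that, for every $t$, every scheme that corrects $t$ errors has $\sum_i\alpha_i\ge\Phi(t)-\epsilon$.
\end{theorem}

Solving $\Phi(t)\le\alpha n$ for $t$ gives \eqref{eq:worst} for every $\alpha\in[k/n,1]$ other than the finitely many values $\Phi(t)/n$. Moreover, $(k+2t)(n-2t)\le(n+k)^2/4$, so $\Phi(t)=k+2t$ for all $t$ whenever $(n+k)^2\le4n(2k-1)$. This inequality holds for $(n,k)=(14,10)$, and for all large $n$ at any fixed rate above $3-2\sqrt2$.

To prove (b) we build a sparse random code and complete it. Say that two words of $[Q]^n$ \emph{conflict} if they agree in at least $k$ positions. The completion is a special case of a theorem of {\sc Keevash}.

\begin{theorem}[{from \cite[Theorem~1.7]{Keevash}}]\label{thm:keevash}
For $n>k\ge2$ there is a $c>0$ such that the following holds for all large $Q$. Let $P\subseteq[Q]^n$ have no two conflicting words, and suppose that any assignment of symbols to $k-1$ positions occurs in at most $cQ$ words of $P$. Then $P$ is contained in an $(n,k)$ MDS code over $[Q]$.
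\end{theorem}

To obtain this form, let $G$ be the $n$-partite $k$-uniform hypergraph whose edges are the assignments to $k$ positions that occur in no word of $P$. The cited theorem decomposes $G$ into cliques with one vertex in each part, provided that $G$ is balanced, dense, and typical. An assignment to $j\le k$ positions that occurs in $v$ words of $P$ extends to exactly $Q^{k-j}-v$ edges on each $k$-set containing those positions. So $G$ is balanced. Its density on each $k$-set of parts is at least $1-c$. Any $s$ assignments to $k-1$ positions have at least $(1-sc)Q$ common neighbours in each part that none of them meets, so $G$ is typical when $c$ is small. The cliques, together with $P$, form the required code.

\begin{lemma}\label{lem:collision}
Fix $n>k\ge2$ and $0<\eta<1$. For all large $Q$ there is an $(n,k)$ MDS code over $[Q]$ on which $f=(f_1,\dots,f_n)$ fails to be injective whenever
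\begin{equation}\label{eq:weak}
\sum_i\alpha_i\le2k-1-\eta\qquad\text{and}\qquad|\{i:\alpha_i>1-\eta\}|<k.
\end{equation}
\end{lemma}
\begin{proof}
Let $N=2\lfloor Q^{k-\eta/8}/2\rfloor$ and $h=\binom nk$. Draw $w_1,\dots,w_N\in[Q]^n$ independently and uniformly. Let $P$ consist of those $w_a$ that conflict with no earlier sample. By the Chernoff bound, with probability $1-o(1)$ every assignment to $k-1$ positions occurs in at most $2Q^{1-\eta/8}$ samples. In that case Theorem~\ref{thm:keevash} applies to $P$.

A scheme is specified, up to relabelling, by $n$ partitions of $[Q]$, so there are at most $Q^{nQ}$ schemes. It therefore suffices to prove that, for each fixed $f$ satisfying \eqref{eq:weak},
\begin{equation}\label{eq:target}
\Pr(f\text{ is injective on }P)\le\exp\big(-\Omega(Q^{1+\eta/4})\big),
\end{equation}
uniformly in $f$.

Call the fibres of $f$ in $[Q]^n$ \emph{boxes}. For a $k$-set $J$, call the fibres of $f_J$ in $[Q]^J$ \emph{$J$-cells}. By \eqref{eq:weak} there are at most $Q^{2k-1-\eta}$ boxes and, for each $J$, at most $Q^{k-\eta}$ $J$-cells. The \emph{load} of a cell is the number of samples drawn so far that project into it. Call $w_a$ \emph{exceptional} if one of the following holds:
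\begin{enumerate}
\item it conflicts with an earlier sample;
\item its box has uniform measure less than $Q^{-(2k-1-\eta/2)}$;
\item just after it is drawn, one of its cells $Z$ has load at least $|Z|/(4h)$.
\end{enumerate}
Condition on the earlier samples. The first event has probability at most $hN/Q^k$, and the second at most $Q^{-\eta/2}$. The third can occur only in a cell whose current load is at least $|Z|/(4h)-1$. For each $J$, these cells have total size at most $4h(N+Q^{k-\eta})=o(Q^k)$. So the conditional probability that $w_a$ is exceptional is at most some $\pi=o(1)$, independent of $f$ and of the past. Put $\theta=1/(8h+4)$. The probability that at least $\theta N$ samples are exceptional is at most $2^N\pi^{\theta N}\le e^{-N}$.

Suppose that fewer than $\theta N$ samples are exceptional and that $f$ is injective on $P$. Call a cell $Z$ \emph{overloaded} if its final load exceeds $|Z|/(2h)$. At least half of the samples in an overloaded cell are exceptional. Hence at most $(2h+1)\theta N=N/4$ samples are exceptional or lie in an overloaded cell. At least $N/4$ of the first $N/2$ samples do neither. They belong to $P$, so they lie in distinct boxes, and each of these boxes has measure at least $Q^{-(2k-1-\eta/2)}$.

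A box is a product set, so a uniform word in it projects to a uniform point of each of its $h$ cells. In each of the boxes just found, the fraction of words that conflict with some sample is therefore at most $h\cdot1/(2h)=1/2$.

Let $G_a$ be the set of words that conflict with none of $w_1,\dots,w_{a-1}$ and share a box with one of these samples that belongs to $P$. This set is determined by the first $a-1$ samples. Under our supposition, for every $a>N/2$ it has measure at least
$$\nu=\frac N8\,Q^{-(2k-1-\eta/2)},$$
and yet $w_a\notin G_a$, since otherwise $f$ would not be injective on $P$. Given the past, the probability that $G_a$ has measure at least $\nu$ and misses $w_a$ is at most $e^{-\nu}$. The probability in \eqref{eq:target} is therefore at most $e^{-N}+e^{-\nu N/2}$. We have $\nu N=\Omega(Q^{1+\eta/4})$, and also $N=\Omega(Q^{1+\eta/4})$ because $k\ge2$. This proves \eqref{eq:target}.
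\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
(a) Reading $k+2t$ whole coordinates corrects $t$ errors. It remains to give a scheme with
$$|Y_i|\le M:=\big\lceil(8n4^nQ^{2k-1})^{1/K}\big\rceil$$
for all $i$. We may assume that $M\le Q$. Choose all the values $f_i(v)\in[M]$ independently and uniformly. For each $I$ and each pair of distinct codewords $x,x'$, consider the bad event $f_I(x)=f_I(x')$. If $x$ and $x'$ agree in $j<k$ positions of $I$, this event has probability $M^{j-K}$. It depends only on the at most $2n$ values $f_i(x_i),f_i(x_i')$ with $i\in I$ and $x_i\ne x_i'$.

Consider the events that involve one fixed value $f_i(v)$. There are at most $4^n$ choices for $I$ and the agreement set, $Q^{k-1}$ choices of $x$ with $x_i=v$, and at most $Q^{k-j}$ choices of $x'$. Their probabilities thus sum to at most $4^nQ^{2k-1}M^{-K}\le1/(8n)$. Hence the probabilities of the events that share a value with any given event sum to at most $1/4$. By the Lov\'asz Local Lemma \cite{MR}, some choice avoids all the bad events.

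(b) Take the code of Lemma~\ref{lem:collision} with $\eta=\epsilon/n$. Given a scheme that corrects $t$ errors, let $I$ index its $K$ smallest $\alpha_i$. Replace the maps outside $I$ by constant maps. The resulting scheme is still injective on the code, so it violates \eqref{eq:weak}. If $\sum_{i\in I}\alpha_i>2k-1-\eta$, then the original scheme has
$$\sum_{i=1}^n\alpha_i\ge\frac nK(2k-1-\eta)\ge\frac{(2k-1)n}K-\epsilon.$$
Otherwise at least $k$ indices in $I$ have $\alpha_i>1-\eta$. So do all $2t$ indices outside $I$, and the original scheme has $\sum_i\alpha_i\ge(k+2t)(1-\eta)\ge k+2t-\epsilon$.
\end{proof}

\end{document}
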